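\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\dual}{\widehat A}

\title[Cayley graphs on abelian groups via characters]{Cayley graphs on abelian groups:\\ a short proof via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite abelian group. Dobson, Spiga and Verret proved that almost all Cayley graphs on $A$ have no automorphisms other than the maps $x\mapsto\pm x+a$, as Babai and Godsil had conjectured. Their proof depends on the classification of finite simple groups. We give a short proof that needs only Maschke's theorem, Schur's lemma and the orthogonality of characters. It also lowers the constant $11/24$ in their bound on the number of exceptions to $7/16$, which is best possible.
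\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite abelian group, written additively, and let $S\subseteq A$. The \emph{Cayley digraph} $\Cay(A,S)$ has the elements of $A$ as its vertices and an arc $(x,y)$ whenever $x-y\in S$. Loops are permitted and connectedness is not assumed. This digraph is a graph precisely when $S$ is \emph{inverse-closed}, that is, when $S=-S$.

We identify $A$ with its group of translations, so that $A\leq\Aut(\Cay(A,S))$. If equality holds, then $\Cay(A,S)$ is a \emph{digraphical regular representation}, or \emph{DRR}. A Cayley graph on $A$ also admits the automorphism $\iota:x\mapsto-x$, and so its automorphism group contains
\[
B=A\rtimes\langle\iota\rangle=\{x\mapsto\pm x+a\mid a\in A\}.
\]
Here $B=A$ if $A$ has exponent at most $2$, and $|B:A|=2$ otherwise.

Babai and Godsil~\cite{BaGo} conjectured that there are almost never any further automorphisms. For abelian groups, they proved this for digraphs of odd order and for graphs of order congruent to $3$ modulo $4$. Groups of odd prime-power order were treated by Dobson~\cite{Dob}, and cyclic groups by Bhoumik, Dobson and Morris~\cite{BDM}. Dobson, Spiga and Verret then settled the problem for all abelian groups~\cite[Theorems~1.2 and~1.5]{DSV}.

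\begin{theorem}[Dobson, Spiga and Verret]\label{th:main}
Let $A$ be an abelian group of order $n$. Each of the following holds with probability tending to $1$ as $n\to\infty$.
\begin{enumerate}
\item For a uniformly random subset $S$ of $A$, we have $\Aut(\Cay(A,S))=A$.
\item For a uniformly random inverse-closed subset $S$ of $A$, we have $\Aut(\Cay(A,S))=B$.
\end{enumerate}
\end{theorem}

The corresponding results for non-abelian groups are now also known~\cite{MS,MSV,XZ}. More recently, Xia, Zhang and Zheng~\cite{XZZ} extended part~(2) to standard double covers. Their argument passes through the same two classes of permutation groups as~\cite{DSV}, and has a weaker error term.

The purpose of this paper is to give a short and elementary proof of Theorem~\ref{th:main}, in the following quantitative form.

\begin{theorem}\label{th:digraphs}
An abelian group $A$ of order $n$ has at most $2^{3n/4+2(\log_2n)^2+1}$ subsets $S$ with $\Aut(\Cay(A,S))>A$.
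\end{theorem}

\begin{theorem}\label{th:graphs}
An abelian group $A$ of order $n$, in which $2x=0$ has $m$ solutions, has at most $2^{m/2+7n/16+2(\log_2n)^2+1}$ inverse-closed subsets $S$ with $\Aut(\Cay(A,S))>B$.
\end{theorem}

Theorem~\ref{th:digraphs} is~\cite[Theorem~1.6]{DSV}. Theorem~\ref{th:graphs} strengthens~\cite[Theorem~1.7]{DSV}, where the exponent is $m/2+11n/24+2(\log_2n)^2+2$. Neither $3/4$ nor $7/16$ can be lowered (see Example~\ref{ex:sharp}).

\subsection{Structure of the paper}
In Section~\ref{sec:prelim} we recall how a permutation group containing $A$ partitions the characters of $A$. Section~\ref{sec:minimal} is the heart of the proof: for a minimal group not contained in $B$, this partition is determined by two subgroups, except in two cases that are easy to count. In Section~\ref{sec:application} we deduce that a short list of groups accounts for all exceptional connection sets. Section~\ref{sec:enumeration} bounds the contribution of one group and completes the proofs, and Section~\ref{sec:unlabeled} treats isomorphism classes.

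\subsection{A few comments}
The proof in~\cite{DSV} determines the structure of the minimal groups just mentioned. For digraphs, it uses the existence and nilpotency of Frobenius kernels, Burnside's normal complement theorem and coprime action. For graphs, it also uses the lists of primitive groups with solvable stabilizers~\cite{LZ} and of factorizations of almost simple groups~\cite{LPS}, both of which rest on the classification of finite simple groups. We replace this analysis by inequality~\eqref{eq:key} below and an observation about rotations of the plane. We neither use nor recover the structure theorems of~\cite{DSV}. We know of no earlier proof of Theorem~\ref{th:main}(2) that avoids the classification.

Several ingredients come from earlier work, although we prove all of them here. The passage to a minimal group, the fact that conjugates of $A$ then meet in the center, and the argument of Section~\ref{sec:unlabeled} are from~\cite{DSV}. Lemma~\ref{lem:partition} belongs to the classical methods of Burnside and Schur; the partition in it is that of the dual Schur ring (see~\cite{Wie} for background). Summing over the conjugates of a trivial intersection set is a standard device of character theory~\cite[Chapter~7]{Isa}, and abelian trivial intersection subgroups of index $2$ in their normalizers were studied by Harada~\cite{Har}, among others. The strategy of counting invariant partitions instead of groups is also used by Su and Xia~\cite{SX} for vertex-transitive graphs. Lemma~\ref{lem:rank1} is a case of~\cite[Lemma~3.1]{MS}, and Lemma~\ref{lem:rank2} is an abelian counterpart of a bound of Spiga~\cite{Spi}. Our contributions are Lemma~\ref{lem:rank2} and the direct proof of Theorem~\ref{th:structure}.

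\section{Preliminaries}\label{sec:prelim}

From now on $A$ is an abelian group of order $n$, and $m=|\{x\in A\mid 2x=0\}|$. Recall that $A$ is its own centralizer in $\Sym(A)$ and that its normalizer is $A\rtimes\Aut(A)$.

\begin{lemma}\label{lem:unique}
The only subgroup of $B$ isomorphic to $A$ is $A$ itself.
\end{lemma}

\begin{proof}
Suppose that $A\cong H\leq B$ and $b\in H\setminus A$. Every element of $B\setminus A$ is an involution that inverts $A$ by conjugation. As $H$ is abelian, $b$ both inverts and centralizes $H\cap A$. Hence every element of $H$ has order at most $2$. The same is then true of $A$, so $B=A$, a contradiction.
\end{proof}

An \emph{overgroup} is a group $G$ with $A\leq G\leq\Sym(A)$. Its center lies in $A$, and $G=AG_0$, where $G_0$ is the stabilizer of $0$. We put
\[
\cS(G)=\{S\subseteq A\mid G\leq\Aut(\Cay(A,S))\}.
\]

An overgroup $G$ acts on the space $V$ of functions $A\to\mathbb C$ by $(gf)(x)=f(g^{-1}(x))$. The group $\dual$ of linear characters of $A$ is a basis of $V$, and translation by $a$ multiplies $\chi\in\dual$ by $\overline{\chi(a)}$. The lines $\mathbb C\chi$ are thus pairwise non-isomorphic $A$-modules, so every $A$-submodule of $V$ is the span $V_X$ of a subset $X$ of $\dual$. By Maschke's theorem, the sets $X$ for which $V_X$ is an irreducible $G$-submodule form a partition of $\dual$. We denote this partition by $\cP(G)$ and call its members \emph{parts}.

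\begin{lemma}\label{lem:partition}
Let $G$ be an overgroup with center $Z$.
\begin{enumerate}
\item The partition $\cP(G)$ determines $\cS(G)$.
\item The characters $\chi$ for which $\{\chi\}$ is a part form a subgroup of $\dual$.
\item Characters in the same part agree on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S\in\cS(G)$ if and only if $G$ commutes with the adjacency operator $T$, given by $(Tf)(x)=\sum_{s\in S}f(x-s)$. Each $\chi\in\dual$ is an eigenvector of $T$, so $T$ preserves every $V_X$. By Schur's lemma, $T$ commutes with $G$ if and only if it is scalar on $V_X$ for every part $X$. This proves~(1).

The set $\{\chi\}$ is a part if and only if $\chi$ is an eigenvector of every $g\in G$. This holds for the trivial character, and $g(\chi\psi)=(g\chi)(g\psi)$, which gives~(2). Finally, $Z$ acts by scalars on each irreducible $G$-module, which gives~(3).
\end{proof}

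\section{Minimal overgroups of an abelian regular group}\label{sec:minimal}

We begin with the groups whose identification requires the classification in~\cite{DSV}. Their partitions are very simple, and show what to expect in general.

\begin{example}
Let $C$ be a cyclic subgroup of $\PGL(2,q)$ acting regularly on the projective line, and let $Z$ be an elementary abelian $2$-group. Then $G=\PGL(2,q)\times Z$, in its product action, is an overgroup of $A=C\times Z$. Since $\PGL(2,q)$ is $2$-transitive, the non-trivial characters of $C$ span an irreducible module for it. Hence two distinct characters of $A$ lie in the same part exactly when they agree on $Z$ and neither is trivial on $C$.
\end{example}

\begin{definition}
An overgroup $G$ is \emph{critical} if it is minimal among the overgroups not contained in $B$. In that case $G=\langle A,g\rangle$ for every $g\in G\setminus B$.
\end{definition}

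\begin{theorem}\label{th:structure}
Let $G$ be a critical overgroup with center $Z$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $G=\langle A,\varphi\rangle$ for some non-identity $\varphi\in\Aut(A)$;
\item[(b)] $|A:Z|\leq8$;
\item[(c)] there is a subgroup $L$ of $\dual$ such that two distinct characters lie in the same part of $\cP(G)$ if and only if they agree on $Z$ and neither lies in $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that (a) and (b) fail, and put $t=|A:Z|\geq9$. Let $N$ be the normalizer of $A$ in $G$. Then $N=AN_0$ with $N_0\leq\Aut(A)$, and $N_0\leq B$ because (a) fails. Therefore $N=G\cap B$, and $e=|N:A|$ is $1$ or $2$.

Let $g\in G\setminus B$. Then $A^g\neq A$, so $A^g\nleq B$ by Lemma~\ref{lem:unique}, and hence $G=\langle A,A^g\rangle$. As $A$ and $A^g$ are abelian and both contain $Z$, we obtain
\begin{equation}\label{eq:TI}
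A\cap A^g=Z\qquad\text{for all }g\in G\setminus B.
\end{equation}
Consequently, the set $A\setminus Z$ has $|G:N|=|G|/(en)$ pairwise disjoint conjugates.

Let $X$ be a part, let $d=|X|$, and let $\theta$ be the irreducible character of $G$ afforded by $V_X$. On $A$, it is a sum of $d$ distinct linear characters, so $\sum_{a\in A}|\theta(a)|^2=nd$. On $Z$, it has absolute value $d$ by Lemma~\ref{lem:partition}(3). We sum $|\theta|^2$ over the conjugates of $A\setminus Z$, none of which contains the identity, and find that
\[
|G|=\sum_{h\in G}|\theta(h)|^2>\frac{|G|}{en}\Bigl(nd-\frac nt\,d^2\Bigr).
\]
In other words,
\begin{equation}\label{eq:key}
d(t-d)<et.
\end{equation}

\smallskip
\noindent\textsc{Claim.} Either $d=1$ or $d>t/2$.
\smallskip

If $3\leq d\leq t/2$, then $d(t-d)\geq3(t-3)\geq2t$, contrary to~\eqref{eq:key}. It remains to exclude $d=2$. In that case~\eqref{eq:key} forces $e=2$, so $\iota\in G$. Since $\iota\chi=\overline\chi$ for $\chi\in\dual$, the space $V_X$ is closed under complex conjugation. Its real-valued functions therefore form a real plane, which spans $V_X$ over $\mathbb C$. The group $G$ preserves this plane and its standard inner product, and this gives a homomorphism $\rho:G\to\mathrm O(2)$.

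Let $R$ be the subgroup of $A$ consisting of the elements that act as rotations, so that $|R|\geq n/2$. Fix $g\in G\setminus B$. By~\eqref{eq:TI},
\[
|R^g\cap B|\leq2|R^g\cap A|\leq2|Z|<n/2.
\]
Thus $R^g\nleq B$, and so $G=\langle A,R^g\rangle$. But a conjugate in $\mathrm O(2)$ of a rotation is that rotation or its inverse. Hence $\rho(R^g)=\rho(R)$, and $\rho(G)=\rho(A)$. It follows that $G$ preserves the line $\mathbb C\chi$ for each $\chi\in X$. This contradicts the irreducibility of $V_X$ and proves the claim.

\smallskip
Let $L$ be the union of the parts of size $1$, which is a subgroup by Lemma~\ref{lem:partition}(2). The characters of $A$ with a given restriction to $Z$ form a set $Y$ of size $t$, and $Y$ is a union of parts by Lemma~\ref{lem:partition}(3). By the claim, at most one of these parts has size greater than $1$. So $Y\setminus L$ is empty or is a single part, and (c) holds.
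\end{proof}

\section{An application to Cayley digraphs}\label{sec:application}

Put $r=n^{\log_2n}=2^{(\log_2n)^2}$. A group of order at most $n$ can be generated by $\lfloor\log_2n\rfloor$ elements. Hence $|\Aut(A)|\leq r$, and each of $A$ and $\dual$ has at most $r$ subgroups.

\begin{theorem}\label{th:list}
Suppose that $n\geq256$. There is a set $\cG$ of at most $2r^2-1$ critical overgroups such that every $S\subseteq A$ with $\Aut(\Cay(A,S))\nleq B$ lies in $\cS(G)$ for some $G\in\cG$.
\end{theorem}

\begin{proof}
Every overgroup not contained in $B$ contains a critical one. So it suffices to show that $\cS(G)$ takes at most $2r^2-1$ values as $G$ runs through the critical overgroups, and to choose one group for each value. We follow the cases of Theorem~\ref{th:structure}.

At most $r-1$ groups satisfy~(a). In case~(b), write $G=\langle A,g\rangle$ with $g\in G_0$. Then $g(0)=0$ and $g(x+z)=g(x)+z$ for all $x\in A$ and $z\in Z$. Once $Z$ is chosen, $g$ is therefore determined by its values at fixed representatives of the at most seven non-zero cosets of $Z$. So at most $rn^7$ groups satisfy~(b). In case~(c), the pair $(Z,L)$ determines $\cP(G)$, and hence $\cS(G)$ by Lemma~\ref{lem:partition}(1). This gives at most $r^2$ values.

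Since $1+n^7\leq n^8\leq r$, the total is at most $r-1+rn^7+r^2\leq2r^2-1$.
\end{proof}

\section{Enumeration}\label{sec:enumeration}

The group $A$ has $2^n$ subsets, of which $2^{(n+m)/2}$ are inverse-closed. If $n<256$, then $n/4\leq2(\log_2n)^2+1$, and Theorems~\ref{th:digraphs} and~\ref{th:graphs} hold trivially. In proving them we may therefore use the set $\cG$ of Theorem~\ref{th:list}.

Let $G$ be an overgroup. Each $S\in\cS(G)$ is the set of in-neighbors of $0$ in $\Cay(A,S)$, and so is a union of $G_0$-orbits. To bound the number of these orbits, we note that for $g\in G$ and $y\in A$ the map $x\mapsto g(y+x)-g(y)$ belongs to $G_0$. Thus
\begin{equation}\label{eq:difference}
g(y+x)-g(y)\ \text{ lies in the $G_0$-orbit of }x.
\end{equation}
In particular, if $E$ denotes the set of fixed points of $G_0$, then
\begin{equation}\label{eq:fixed}
g(y+z)=g(y)+z\qquad\text{for all }g\in G,\ y\in A,\ z\in E.
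\end{equation}

\subsection{Enumeration of Cayley digraphs}

\begin{lemma}\label{lem:rank1}
If $G$ is an overgroup with $G>A$, then $|\cS(G)|\leq2^{3n/4}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fixed}, $E$ is a subgroup of $A$, and it is proper because $G_0\neq1$. So $G_0$ has at most $|E|+(n-|E|)/2\leq3n/4$ orbits.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main}(1) and~\ref{th:digraphs}]
Suppose that $\Aut(\Cay(A,S))>A$. Then either $S\in\cS(G)$ for some $G\in\cG$, or $B>A$ and $S\in\cS(B)$. By Lemma~\ref{lem:rank1}, there are at most $2r^2\cdot2^{3n/4}$ such sets $S$. This is the bound in Theorem~\ref{th:digraphs}, and its ratio to $2^n$ is $2r^2\cdot2^{-n/4}$, which tends to $0$.
\end{proof}

\subsection{Enumeration of Cayley graphs}

\begin{lemma}\label{lem:rank2}
If $G$ is an overgroup with $G>B$, then $|\cS(G)|\leq2^{m/2+7n/16}$.
\end{lemma}

\begin{proof}
Call the sets $\{x,-x\}$ \emph{classes}. There are $(n+m)/2$ classes, and each $G_0$-orbit is a union of classes. Let $F$ be the union of the orbits that consist of one class, let $D=A\setminus F$, and let $k=|\{x\in D\mid2x=0\}|$. Then $E=\{x\in F\mid2x=0\}$, so $m=|E|+k$. The set $D$ consists of $(|D|+k)/2$ classes, and each orbit in $D$ contains at least two of them. Hence $G_0$ has at most
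\[
\frac{n+m}2-\frac{|D|+k}4
\]
orbits, and it suffices to prove that $|D|+k\geq n/4$.

Fix $g\in G_0\setminus\{1,\iota\}$. Given $\varepsilon\in\{1,-1\}$, put $F_\varepsilon=\{x\in F\mid g(x)=\varepsilon x\}$ and choose $u\in A$ with $g(u)\neq\varepsilon u$. If $x\in F_\varepsilon$ and $x-u\in F$, then~\eqref{eq:difference} gives
\[
\varepsilon x-g(u)=g(x)-g(u)\in\{\varepsilon(x-u),\,-\varepsilon(x-u)\}.
\]
The choice of $u$ excludes the first value, so $2x=u+\varepsilon g(u)$. At most $m$ elements $x$ satisfy this equation, and only $|D|$ elements $x$ satisfy $x-u\notin F$. Therefore $|F_\varepsilon|\leq|D|+m$. As $F_1\cup F_{-1}=F$ and $F_1\cap F_{-1}=E$, we get $|F|+|E|\leq2|D|+2m$, that is,
\begin{equation}\label{eq:count}
n\leq3|D|+|E|+2k.
\end{equation}

Since $|E|<n$, this shows that $D$ is not empty. Choose $x\in D$ and $h\in G_0$ with $h(x)\neq\pm x$. For $z\in E$ we have $z=-z$, so~\eqref{eq:fixed} gives $h(x+z)=h(x)+z\neq\pm(x+z)$. Thus $x+E\subseteq D$, and $|E|\leq|D|$. Now~\eqref{eq:count} yields $n\leq4(|D|+k)$, as required.
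\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main}(2) and~\ref{th:graphs}]
Suppose that $S=-S$ and $\Aut(\Cay(A,S))>B$. Then $S\in\cS(G)$ for some $G\in\cG$, and hence $S\in\cS(\langle G,\iota\rangle)$. Since $\langle G,\iota\rangle>B$, Lemma~\ref{lem:rank2} shows that there are at most $2r^2\cdot2^{m/2+7n/16}$ such sets $S$. This is the bound in Theorem~\ref{th:graphs}, and its ratio to $2^{(n+m)/2}$ is $2r^2\cdot2^{-n/16}$, which tends to $0$.
\end{proof}

The following example shows that both linear terms are optimal. Its second half corresponds to the last case in the proof of~\cite[Lemma~5.5]{DSV}.

\begin{example}\label{ex:sharp}
The group $\ZZ_4\times\ZZ_2^j$ has $2^{3n/4}$ inverse-closed subsets, and none of them gives a DRR. On $\ZZ_4\times\ZZ_4\times\ZZ_2^j$, the four automorphisms $(x,y,z)\mapsto(\pm x,\pm y,z)$ form a group with $9\cdot2^j=m/2+7n/16$ orbits. Each of the $2^{m/2+7n/16}$ unions $S$ of these orbits is inverse-closed and has $\Aut(\Cay(A,S))>B$.
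\end{example}

\section{Unlabeled digraphs}\label{sec:unlabeled}

As in~\cite[Section~6]{DSV}, the estimates are strong enough to pass to isomorphism classes.

\begin{theorem}
Both parts of Theorem~\ref{th:main} remain true when the Cayley digraph, or Cayley graph, is drawn uniformly from the isomorphism classes of such digraphs, or graphs, on $A$.
\end{theorem}

\begin{proof}
In either setting, call $S$ \emph{good} if $\Cay(A,S)$ has the automorphism group stated in Theorem~\ref{th:main}. This depends only on the order of the automorphism group, and so only on the isomorphism class. Let $f:\Cay(A,S)\to\Cay(A,S')$ be an isomorphism, with $S$ and $S'$ good. After composing with a translation, we may assume that $f(0)=0$. Now $fAf^{-1}\leq B$, so $f$ normalizes $A$ by Lemma~\ref{lem:unique}. Hence $f\in\Aut(A)$ and $S'=f(S)$. Each isomorphism class therefore arises from at most $r$ good sets.

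The proportion $\delta$ of connection sets that are not good is at most $2r^2\cdot2^{-n/16}$ in both settings. The ratio of the number of classes that are not good to the number that are good is thus at most $r\delta/(1-\delta)$, which tends to $0$.
\end{proof}

\end{document}
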